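# Fixed point free K3 automorphisms of maximal entropy: classification, and Herman rings over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Festi, Garbagnati, van Geemen and van Luijk identified Oguiso's fixed point free automorphism, on a K3 surface of Picard number two, with Cayley's automorphism of a determinantal quartic. We remove all hypotheses on the Picard lattice. The fixed point free K3 automorphisms of maximal entropy are exactly Cayley's automorphisms and the products of the three involutions of a (2,2,2) surface. We then show that Cayley's automorphism has Herman rings on surfaces of every Picard number from 2 to 18. No other Picard number is possible for a Herman ring of a positive entropy automorphism of a projective K3 surface. Some of our examples of Picard number two are defined over number fields.

## 1. Introduction

All surfaces are complex. An automorphism $f$ of a K3 surface $X$ is *free* if it has no fixed point. Its entropy is $\log\lambda(f)$, where $\lambda(f)$ is the spectral radius of $f^*$ on $H^2(X)$. We write $\rho(X)$ for the Picard number and $\varphi=(1+\sqrt5)/2$, so that $\varphi^6=9+4\sqrt5$.

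**Cayley pairs.** Let $A(x,y,z)$ be a trilinear form on $\mathbb C^4\times\mathbb C^4\times\mathbb C^4$. Call $A$ *regular* if
$$\det A(x,\cdot,\cdot),\qquad \det A(\cdot,y,\cdot),\qquad \det A(\cdot,\cdot,z)$$
define smooth quartic surfaces $Q_0,Q_1,Q_2$. For $x\in Q_0$, solve successively
$$A(x,y,\cdot)=0,\qquad A(\cdot,y,z)=0,\qquad A(x',\cdot,z)=0 .$$
Cayley's automorphism is $g_A:x\mapsto x'$, and $(Q_0,g_A)$ is a *Cayley pair*.

**Wehler pairs.** Let $W\subset(\mathbb P^1)^3$ be a smooth surface of degree $(2,2,2)$ whose three projections to $(\mathbb P^1)^2$ are finite. Let $\sigma_i$ be the covering involution that changes the $i$-th coordinate. Then $(W,\sigma_3\sigma_2\sigma_1)$ is a *Wehler pair*.

### Known results

Oguiso [O] showed that a K3 surface with Picard lattice $N=\left(\begin{smallmatrix}4&2\\2&-4\end{smallmatrix}\right)$ has a free automorphism with $\lambda=\varphi^6$. The main result of [FGGL] is that such a surface is a determinantal quartic and that this automorphism is Cayley's, assuming that two determinants do not vanish identically. The automorphism generates $\operatorname{Aut}(X)$ [FGGL, Theorem 1.2].

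Bhargava, Ho and Kumar [BHK, §17] extended the construction of free automorphisms to determinantal quartics of higher Picard number, and to other families. In the converse direction, Hashimoto, Keum and Lee [HKL, Theorem 5.3] proved that every free automorphism of a projective K3 surface *of Picard number two* is Oguiso's. That Wehler pairs also have $\lambda=\varphi^6$ is well known.

Put $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $\mathbb T_r=\{\theta\in\mathbb C^2/\mathbb Z^2:|\operatorname{Im}\theta|<r\}$, where $|\cdot|$ is the maximum norm. A *Herman ring* of $f$ is an open set on which some iterate of $f$ is holomorphically conjugate to a translation $\theta\mapsto\theta+\omega$ of $\mathbb T_r$, with $1,\omega_1,\omega_2$ linearly independent over $\mathbb Q$. It lies in the Fatou set.

McMullen [Mc] asked whether a positive entropy automorphism of a projective K3 surface can have nonempty Fatou set. Cao [Ca] recently answered this by constructing Herman rings. His surfaces have $\rho\ge4$. Their real parameters come from a topological degree argument, which does not control the field of definition.

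### New results

**Theorem A.** *Let $f$ be a free automorphism of any K3 surface $X$. Then $\lambda(f)\le\varphi^6$. Equality holds if and only if $(X,f)$ is isomorphic to a Cayley pair or to a Wehler pair. No pair is of both kinds.*

The inequality is an easy consequence of the Lefschetz formula. The new content is the classification of the equality case. Since Wehler surfaces have $\rho\ge3$, Theorem A contains the identification of [FGGL], without the assumption on determinants.

Call a real regular tensor $A$ *quasi-periodic* if

- $Q_0(\mathbb R)$ consists of two tori exchanged by $g_A$, and
- on each torus, $g_A^2$ is real-analytically conjugate to a Diophantine translation.

Complexifying the conjugacy shows that each torus lies in a Herman ring [Mo, Proposition 1.2]. So every real orbit is dense in $Q_0(\mathbb R)$, and a complex neighbourhood of $Q_0(\mathbb R)$ contains no periodic point.

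**Theorem B.**

1. *For every $2\le\rho\le18$ there is a quasi-periodic tensor with $\rho(Q_0)=\rho$. The examples with $\rho=2$ contain a set of positive measure in an 18-dimensional real period domain.*
2. *For every even $\rho$ with $2\le\rho\le16$, the tensor can be chosen with real algebraic entries.*
3. *If a positive entropy automorphism of a projective K3 surface $X$ has a Herman ring, then $2\le\rho(X)\le18$.*

Thus Herman rings occur on the very surfaces studied in [O] and [FGGL]. To my knowledge, part 2 gives the first positive entropy K3 automorphisms over number fields with nonempty Fatou set. These examples are not explicit, and I do not claim any over $\mathbb Q$.

The starting example in §5.1 follows the degeneration and KAM strategy of Moncet [Mo] and Cao [Ca]. The new steps are to express the rotation vector as a ratio of periods, and to construct surfaces with complex multiplication for which this ratio is uniformly Diophantine.

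Standard facts on K3 surfaces are used as in [H].

## 2. The bound and the two constructions

**Lemma 2.1.** *If $f$ is free, then $\lambda(f)\le\varphi^6$. In case of equality,*
$$L=\ker\big((f^*)^2-18f^*+1\big)\subset H^2(X,\mathbb Z)$$
*is a primitive sublattice of $\mathrm{NS}(X)$ of signature $(1,1)$. Its isotropic lines are spanned by nef eigenvectors $\vartheta_\pm$, and $f^*=-1$ on $L^\perp$.*

*Proof.* Suppose $\lambda=\lambda(f)>1$. The isometry $f^*$ of the Lorentzian space $H^{1,1}(X,\mathbb R)$ has isotropic eigenvectors $\vartheta_\pm$ with eigenvalues $\lambda^{\pm1}$. They are limits of rescaled iterates of a Kähler class, so they are nef.

Their orthogonal complement in $H^2(X,\mathbb R)$ has dimension 20 and is a sum of two invariant definite subspaces. There $f^*$ is semisimple, with eigenvalues of modulus one. The Lefschetz formula gives
$$0=2+\operatorname{tr}f^*\ge\lambda+\lambda^{-1}-18 ,$$
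with equality exactly when these 20 eigenvalues all equal $-1$. Finally, $\varphi^6+\varphi^{-6}=18$. ∎

Call $(X,f)$ *extremal* if $f$ is free and $\lambda(f)=\varphi^6$. Then $X$ is projective, because $L$ contains a class of positive square. A *chain* for $f$ is a sequence $(D_n)_{n\in\mathbb Z}$ of ample classes with
$$D_n^2=4,\qquad D_{n-1}+D_{n+1}=3D_n,\qquad f^*D_n=D_{n+3}.\tag{1}$$
Squaring $D_{n-1}=3D_n-D_{n+1}$ gives $D_n\cdot D_{n+1}=6$.

**Lemma 2.2.** *A free automorphism with a chain is extremal, and it is determined by two consecutive terms of the chain.*

*Proof.* The $D_n$ span a plane on which the shift has eigenvalues $\varphi^{\pm2}$. So $f^*$ has eigenvalues $\varphi^{\pm6}$ there. By Lemma 2.1, $f$ is extremal and $f^*=-1$ on the orthogonal complement of this plane. An automorphism of a K3 surface is determined by its action on $H^2$. ∎

The next lemma is classical; see [B] and [FGGL, §2].

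**Lemma 2.3.** *Let $M(x)$ be a $4\times4$ matrix of linear forms whose determinant defines a smooth quartic $Q$. Then $M$ has rank 3 on $Q$. Its left and right kernels define morphisms $y,z:Q\to\mathbb P^3$ given by complete linear systems. Moreover*
$$y^*\mathcal O(1)=\operatorname{coker}\big(M:\mathcal O_{\mathbb P^3}(-1)^4\to\mathcal O_{\mathbb P^3}^4\big),\qquad y^*\mathcal O(1)\otimes z^*\mathcal O(1)=\mathcal O_Q(3).$$

*Proof.* We have
$$d(\det M)_x(\xi)=\operatorname{tr}\big(\operatorname{adj}M(x)\,M(\xi)\big).\tag{2}$$
Smoothness therefore forces $\operatorname{adj}M(x)\ne0$ on $Q$. So $M(x)$ has rank 3, and $\operatorname{adj}M(x)$ is a nonzero multiple of $zy^{\mathsf T}$. The entries of the adjugate are cubics, which gives the second formula.

The cokernel is a line bundle on $Q$ whose four generating sections define $y$. These sections form a basis, since $\mathcal O_{\mathbb P^3}(-1)$ has no cohomology. For $z$, transpose $M$. ∎

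**Proposition 2.4.** *Cayley pairs are extremal and have a chain of very ample classes. Wehler pairs are extremal and have a chain with no very ample term.*

*Proof.* For a Cayley pair, the maps $x\mapsto y\mapsto z\mapsto x'$ are isomorphisms by Lemma 2.3. The inverse of each is given by the other kernel.

Suppose $x'=x$. Then $y,z$ are the two kernels of $A(x,\cdot,\cdot)$, and (2) is a multiple of $A(\xi,y,z)=0$. This contradicts smoothness, so $g_A$ is free. (This is the hyperdeterminant criterion of [BHK].)

Let $D_0,D_1,D_2$ be the pullbacks of $\mathcal O(1)$ by $x,y,z$, and put $D_{n+3}=g_A^*D_n$. Lemma 2.3 gives (1).

For a Wehler pair, each $\sigma_i$ changes only one coordinate. A fixed point of $g=\sigma_3\sigma_2\sigma_1$ is therefore fixed by every $\sigma_i$. All three partial derivatives of the equation vanish at such a point, so $g$ is free.

Let $E_1,E_2,E_3$ be the fibre classes of the three coordinates, and put $E_{n+3}=g^*E_n$. The standard relation $\sigma_i^*E_i=2E_j+2E_k-E_i$ gives
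$$E_n+E_{n+3}=2E_{n+1}+2E_{n+2}.$$
Hence $D_n=E_n+E_{n+1}$ satisfies the recursion in (1). Each $D_n$ is the pullback of $\mathcal O(1,1)$ by a finite double cover of $(\mathbb P^1)^2$, so it is ample of square 4. It has degree 2 on a curve of genus one, so it is not very ample.

In both cases Lemma 2.2 shows that the pair is extremal. ∎

## 3. Proof of Theorem A

Let $(X,f)$ be extremal. A *root* is a class in $\mathrm{NS}(X)$ of square $-2$. A root or its negative is effective. Hence a root has nonzero degree, always of the same sign, on all ample classes.

### Step 1: a chain exists

The open cone spanned by $\vartheta_\pm$ consists of nef classes of positive square. A curve $C$ orthogonal to one of these classes would be orthogonal to both $\vartheta_\pm$. Then $C+f^*C=0$ in cohomology, which is impossible. So this cone consists of ample classes.

A class in $L$ of negative square has opposite signs on $\vartheta_+$ and $\vartheta_-$. Therefore
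$$\text{no class of negative square in $L$ is effective.}\tag{3}$$
In particular $L$ contains no root.

We now identify $L$; compare [HKL] for the case $\rho=2$. Since $H^2(X,\mathbb Z)$ is unimodular, it projects onto $L^\vee$. Since $1+f^*$ kills $L^\perp$, we get $(1+f^*)L^\vee\subset L$. Thus $d=|\det L|$ divides $\det(1+f^*|_L)=20$. The isotropic lines have field of definition $\mathbb Q(\sqrt5)$, so $d\in\{5,20\}$.

Write half the intersection form of $L$ as $as^2+bst+ct^2$, with $|b|\le|a|\le|c|$. Then $ac<0$ and $d=b^2+4|ac|$. Up to equivalence, the possibilities are
$$s^2+st-t^2,\qquad \pm(s^2-5t^2),\qquad 2(s^2+st-t^2).$$
All but the last represent $-1$. Hence $L\cong N$, that is, $L\cong\mathbb Z[\varphi]$ with $x^2=4\operatorname{Norm}(x)$.

After changing this identification by conjugation and sign, $f^*$ is multiplication by $\varphi^6$, and the ample classes of $L$ are the totally positive elements. So $D_n=\varphi^{2n}$ is a chain.

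These are all the ample classes of square 4 in $L$, and $D_m\cdot D_n=6$ only if $|m-n|=1$. Every chain therefore has the same set of terms. By Proposition 2.4, no pair is both Cayley and Wehler.

### Step 2: if every $D_n$ is very ample, the pair is Cayley

Embed $X$ as a quartic by $D_0$. The classes $D_1-D_0$ and $D_1-2D_0$ have square $-4$, so their Euler characteristics vanish. By (3) and Serre duality, all their cohomology vanishes.

We use the following result ([B, §1], [ES, Proposition 2.1]). Let $\mathcal L$ be a line bundle on a smooth quartic surface such that $\mathcal L(-1)$ and $\mathcal L(-2)$ have no cohomology. Then $\mathcal L$ is the cokernel of a $4\times4$ matrix $M$ of linear forms whose determinant defines the surface.

Apply this to $D_1$, and put $A(x,y,z)=y^{\mathsf T}M(x)z$. The left kernel map is the embedding by $|D_1|$. Its image is
$$\{y:A(x,y,\cdot)=0\text{ for some }x\neq0\}=\{y:\det A(\cdot,y,\cdot)=0\}.$$
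This image is a smooth quartic. So the determinant is nonzero and is its equation.

Now apply Lemma 2.3 to $A(\cdot,y,\cdot)$. One kernel map is $x$, so the other is given by $|3D_1-D_0|=|D_2|$. The same argument shows that $\det A(\cdot,\cdot,z)$ defines a smooth quartic. Thus $A$ is regular. The chain of $g_A$ begins with $D_0,D_1$, so $f=g_A$ by Lemma 2.2.

### Step 3: otherwise the pair is Wehler

By Saint-Donat [SD], an ample class $D$ of square 4 is very ample unless some class $E$ has $E^2=0$ and $E\cdot D\in\{1,2\}$.

Let $E$ be a nonzero isotropic class in the closed positive cone. The integers $e_n=E\cdot D_n$ are positive and satisfy $e_{n-1}+e_{n+1}=3e_n$.

**(a) No $e_n$ equals 1.** Otherwise $e_j=2$ for some $j=n\pm1$. The root $D_n-3E$ then has degree 0 on $D_j$.

**(b) If $e_n=2$, then $e_{n-1}=2$ or $e_{n+1}=2$.** Otherwise (a) forces $e_{n\pm1}=3$, and so $e_{n+2}=7$. The root $D_{n+1}-E$ then has degree $1$ on $D_{n+1}$ and degree $-1$ on $D_{n+2}$.

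Suppose some $D_n$ is not very ample. After shifting indices, we obtain an isotropic class $E_1$ with $E_1\cdot D_0=E_1\cdot D_1=2$. Define $E_n$ for all $n$ by $E_n+E_{n+1}=D_n$. Induction in both directions gives
$$E_n^2=0,\qquad E_n\cdot D_{n-1}=E_n\cdot D_n=2 .$$
It follows that $E_n\cdot E_{n+1}=E_n\cdot E_{n+2}=2$.

Each $E_n$ is effective, and it is primitive by (a). It is also nef. Otherwise $E_n\cdot C<0$ for some $(-2)$-curve $C$. The reflected class $E_n+(E_n\cdot C)C$ would be isotropic, with degree on $D_n$ strictly between 0 and 2, contradicting (a). So $E_n$ defines a genus one fibration $p_n:X\to\mathbb P^1$.

The maps $(p_1,p_2)$ and $(p_2,p_3)$ are finite, since $D_1$ and $D_2$ are ample. Suppose $(p_1,p_3)$ contracts an irreducible curve $C$. Then $C^2=-2$, by the Hodge index theorem. Put $m=E_2\cdot C$. Then $D_1\cdot C=D_2\cdot C=m\ge1$, and so $D_0\cdot C=2m$. Since $C$ lies in a fibre of $p_1$, the class $E_1-C$ is effective and nonzero. But its degree on $D_0$ is $2-2m\le0$, a contradiction.

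So all three maps to $(\mathbb P^1)^2$ are finite of degree 2. Consequently $p=(p_1,p_2,p_3)$ is either a double cover of a $(1,1,1)$ surface, or the normalization of a $(2,2,2)$ surface $W$.

A $(1,1,1)$ surface contains a line parallel to a coordinate axis, because two forms of bidegree $(1,1)$ have a common zero. Finiteness therefore excludes the first case. In the second case, the conductor divisor has class $p^*K_W-K_X=0$, so it is zero. Hence the hypersurface $W$ is normal and $X\cong W$.

The chain of $\sigma_3\sigma_2\sigma_1$ has the same terms $D_1,D_2$ as that of $f$. So $f=\sigma_3\sigma_2\sigma_1$ by Lemma 2.2. This proves Theorem A. ∎

**Remark 3.1 (fields of definition).** Twist the resolution in Step 2 by $\mathcal O(1)$. This identifies $A$ with the inclusion of the kernel of
$$H^0(D_0)\otimes H^0(D_1)\to H^0(D_0+D_1).$$
So $A$ is defined over any field over which $X$ and the line bundles $D_0,D_1$ are defined.

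## 4. Rotation vectors

Let $F=\mathrm{id}+a$ be a lift of a diffeomorphism of $\mathbb T$, with $a$ periodic. Let $\mu$ be an invariant probability measure. The *rotation vector* is $\operatorname{rot}F=\int a\,d\mu$. For a torus in a K3 surface, $\mu$ will be the normalized restriction of the holomorphic 2-form $\Omega$.

### 4.1 Rotation vectors are ratios of periods

**Lemma 4.1.** *Let $h$ be an automorphism of a K3 surface $X$ with $h^*\Omega=\Omega$. Let $\iota:\mathbb T\to X$ be an embedding such that $\iota^*\Omega$ is a real area form and $h\iota=\iota F$, with $F$ as above. Then there are $c_0,c_1,c_2\in H_2(X,\mathbb Z)$, with $c_0=[\iota]$, such that*
$$(\operatorname{rot}F)_j=\int_{c_j}\Omega\Big/\int_{c_0}\Omega\qquad(j=1,2).$$
*In a smooth family of such data, the $c_j$ can be chosen locally constant.*

*Proof.* Let $\Gamma$ be the circle $\{\theta_1=0\}$. Let $Z$ be the cylinder swept out by the linear homotopy from $\Gamma$ to $F\Gamma$.

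We first recall the classical duality between flux and rotation vector (cf. [F]): with a suitable orientation, $\int_Z\mu=(\operatorname{rot}F)_1$. On $\mathbb R\times\mathbb R/\mathbb Z$, the signed area between $\{\theta_1=t\}$ and its image is independent of $t$, by invariance of $\mu$. This area equals
$$\int\big(\mathbf 1_{\theta_1\le t}-\mathbf 1_{\theta_1+a_1(\theta)\le t}\big)\,d\mu .$$
Integrating over $t\in[0,1]$ gives $\int_{\mathbb T}a_1\,d\mu$.

Since $X$ is simply connected, $\iota\Gamma$ bounds a 2-chain $\Delta$. Put $c_1=\Delta+\iota Z-h\Delta$. This is a cycle. Since $h^*\Omega=\Omega$, its period is $\int_Z\iota^*\Omega$. The other coordinate circle gives $c_2$. In a family, all these chains can be chosen to vary continuously. ∎

*Proof of Theorem B(3).* An automorphism of a projective K3 surface multiplies $\Omega$ by a root of unity. Pass to an iterate that preserves $\Omega$ and is a translation by $\omega$ on the ring.

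The coefficient of $d\theta_1\wedge d\theta_2$ in $\Omega$ is invariant under this translation. It is therefore constant on $\mathbb T$, and hence on $\mathbb T_r$. Scale it to be 1. By Lemma 4.1, the numbers $1,\omega_1,\omega_2$ are periods of $\Omega$.

Some period is not real, since $[\Omega]^2=0<[\Omega]\cdot[\overline\Omega]$. The $\mathbb Q$-span of the periods has dimension $22-\rho(X)$, so $22-\rho(X)\ge4$. Finally, if $\rho(X)=1$ then every automorphism fixes an ample class and has zero entropy. ∎

### 4.2 A uniform linearization lemma

Let $\mathrm{DC}(\gamma,\tau)$ be the set of $\omega\in\mathbb R^2$ with
$$\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\mathbb Z^2\setminus\{0\}.$$
Write $\|\cdot\|_r$ for the supremum norm on $\mathbb T_r$.

The next lemma is a form of the theorem of Arnold, Moser and Herman [He, Annexe]. Karaliolios has given a smooth version in terms of rotation vectors. We include a proof because we need uniformity in $\omega$.

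**Lemma 4.2.** *Given $0<r\le1$ and $\gamma,\tau>0$, there is $\varepsilon>0$ with the following property. Let $F=\mathrm{id}+\omega+a$ be a real-analytic diffeomorphism of $\mathbb T$, with $a$ holomorphic on $\mathbb T_r$ and $\|a\|_r<\varepsilon$. Suppose that $\omega\in\mathrm{DC}(\gamma,\tau)$, and that $\omega$ is the rotation vector of an invariant probability measure $\mu$. Then $F$ is real-analytically conjugate to translation by $\omega$.*

*Proof.* Let $a_0$ be the constant Fourier coefficient of $a$. Solve
$$b(\theta+\omega)-b(\theta)=a(\theta)-a_0$$
by Fourier series, with $b$ of mean zero. For $0<\delta<r/3$ put $\eta=C\delta^{-\tau-3}\|a\|_r$. With a suitable $C=C(\gamma,\tau)\ge1$, we have
$$\|b\|_{r-\delta}\le\eta\delta,\qquad \|Db\|_{r-\delta}\le\eta .$$

Suppose $\eta\le1/4$. Then $h=\mathrm{id}+b$ is injective on $\mathbb T_{r-\delta}$, and its image contains $\mathbb T_{r-2\delta}$. So $F'=h^{-1}Fh=\mathrm{id}+\omega+a'$ is defined on $\mathbb T_{r-3\delta}$. The relation $hF'=Fh$ reads
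$$a'+b\circ F'-b=a\circ h .$$
It shows that $a'$ has mean zero for the $F'$-invariant measure $h^{-1}_*\mu$. Hence $\|a'\|\le2\|a'-a_0\|$. It also gives
$$a'-a_0=\big[a(\theta+b)-a(\theta)\big]-\big[b(\theta+\omega+a')-b(\theta+\omega)\big].$$
The two brackets are bounded by $\eta\|a\|_r$ and $\eta\|a'\|_{r-3\delta}$ respectively. Therefore $\|a'\|_{r-3\delta}\le4\eta\|a\|_r$.

Iterate with $\delta_n=2^{-n}r/12$. Then $\eta_{n+1}\le2^{\tau+5}\eta_n^2$. Choose $\varepsilon$ so that $\eta_0\le2^{-\tau-6}$, which gives $\eta_n\le2^{-n}\eta_0$. The compositions $h_0\circ\dots\circ h_n$ converge on $\mathbb T_{r/2}$, with derivatives within $1/2$ of the identity. Their limit is the conjugacy. ∎

Fix $\gamma>0$ such that the closed set $\mathrm{DC}(2\gamma,3)$ has positive Lebesgue measure. Let $K$ be the support of Lebesgue measure restricted to this set. Every neighbourhood of a point of $K$ meets $K$ in positive measure.

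## 5. Proof of Theorem B(1)

### 5.1 A real Wehler pair

**Proposition 5.1.** *There is a real Wehler pair $(W,g)$ such that $W(\mathbb R)$ consists of two tori exchanged by $g$, on which $g^2$ is real-analytically conjugate to translation by some $\omega_0\in K$.*

*Proof.* Use the coordinates $p_1=\tan\pi\theta_1$, $p_2=\tan\pi\theta_2$ and $p_3=(y_0:y_1)$. Divide real forms of degree $(2,2,2)$ by $(1+p_1^2)(1+p_2^2)$. They become the quadratic forms $H(\theta,y)$ in $y$ whose coefficients are real trigonometric polynomials of degree at most one in each $\theta_j$.

For $\alpha\in\mathbb R^2$ put
$$q(\theta)=\cos2\pi\theta_1+\cos2\pi\theta_2,\qquad H_\alpha=y_0^2\,q(\theta)+y_1^2\,q(\theta-\alpha/2).$$
Fix $\alpha_0\in K$. For $(t,H)$ near $(0,H_{\alpha_0})$, consider
$$W_{t,H}:\quad y_0y_1+tH(\theta,y)=0 .$$
Outside a proper algebraic set of parameters, this surface is smooth and has finite projections.

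Over $\theta\in\mathbb T_2$ it has two sheets, near $y=(1:0)$ and $y=(0:1)$. They depend analytically on $(t,H)$, and their real points are two tori which form the whole real locus. We use $\theta$ as the coordinate on each sheet. The involution $\sigma_3$ exchanges the sheets and preserves $\theta$.

Write $H=\beta_+w+\beta_0+\beta_-w^{-1}$ with $w=e^{2\pi i\theta_1}$. Then $\sigma_1$ fixes $\theta_2$ and $y$, and sends $w$ to $\beta_-/(\beta_+w)$. This formula does not involve $t$, and $\beta_\pm$ do not vanish on the sheets. So $\sigma_1$ extends analytically to $t=0$.

At $(0,H_\alpha)$, the map $\sigma_1$ is $\theta_1\mapsto-\theta_1$ on the first sheet and $\theta_1\mapsto\alpha_1-\theta_1$ on the second. The same holds for $\sigma_2$ and $\theta_2$. Thus $g^2$ acts on the first sheet by a map $F_{t,H}$ that is holomorphic on $\mathbb T_1$ and analytic in $(t,H)$, with
$$F_{0,H_\alpha}(\theta)=\theta+\alpha .$$

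Each $\sigma_i$ changes the sign of the holomorphic 2-form. So $F_{t,H}$ preserves this form, which in the chart $y_0=1$ is
$$\frac{d\theta_1\wedge d\theta_2}{1+t\,\partial H/\partial y_1}.$$
Hence $\operatorname{rot}F_{t,H}$ is analytic in $(t,H)$. It equals $\alpha$ at $(0,H_\alpha)$, so it is a submersion near $(0,H_{\alpha_0})$.

Every neighbourhood of this point therefore contains a positive measure set of parameters with rotation vector in $K$. Some of them give Wehler pairs. If the neighbourhood is small, Lemma 4.2 applies to them. ∎

### 5.2 Deforming to Cayley pairs

Let $(W,g)$ be as in Proposition 5.1, and let $\kappa$ be complex conjugation on $W$. The lattice $L$ is spanned by classes of real line bundles, so $\kappa^*=-1$ on $L$.

Decompose $T=L^\perp\otimes\mathbb Q$ into the eigenspaces $T_\pm$ of $\kappa^*$. The Lefschetz formula for $\kappa$ gives
$$0=\chi(W(\mathbb R))=\dim T_+-\dim T_- .$$
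A holomorphic 2-form defined over $\mathbb R$ has class $u+iv$, with $u\in T_{+,\mathbb R}$, $v\in T_{-,\mathbb R}$ and $u^2=v^2>0$. Since $T$ has signature $(2,18)$, both $T_+$ and $T_-$ have signature $(1,9)$.

By local Torelli, the base of the Kuranishi family of $W$ is an open subset of the period domain. By universality, $g$ and $\kappa$ extend to commuting maps of this germ of a family, holomorphic and antiholomorphic respectively. They act on the base through their actions on periods. Since $g^*=-1$ on $T$, both fix all the points
$$s=[u+iv],\qquad (u,v)\in U_+\times U_- .$$
Here $U_\pm$ are small open subsets of the 9-dimensional hyperboloids $\{x^2=1\}\subset T_{\pm,\mathbb R}$.

The fibre $X_s$ over such a point is a real K3 surface with a real automorphism $f_s$. Freeness is an open condition, so $(X_s,f_s)$ is extremal.

The real loci form a proper real-analytic submersion over $U_+\times U_-$, which is locally analytically trivial. So $X_s(\mathbb R)$ consists of two tori exchanged by $f_s$. On the first torus, $f_s^2$ is a map $F_s(\theta)$ that is real-analytic in $(s,\theta)$. We choose the trivialization so that $F_s$ is translation by $\omega_0$ at the base point.

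By compactness of $\mathbb T$, the nearby maps $F_s$ extend to a common $\mathbb T_r$. They converge uniformly there to this translation as $s$ tends to the base point.

Apply Lemma 4.1 to $f_s^2$. The periods of $c_0,c_1,c_2$ are real, so they equal $c_j(u)$, where we regard $c_j$ as a rational linear form on $T_+$. Thus
$$\operatorname{rot}F_s=\omega(u):=\left(\frac{c_1(u)}{c_0(u)},\frac{c_2(u)}{c_0(u)}\right).$$
Since $\omega_0$ is Diophantine, the forms $c_0,c_1,c_2$ are linearly independent over $\mathbb Q$, hence over $\mathbb R$. Therefore $\omega:U_+\to\mathbb R^2$ is a submersion.

By Lemma 4.2, after shrinking $U_\pm$ we have
$$\omega(u)\in\mathrm{DC}(\gamma,1000)\ \Longrightarrow\ F_s\text{ is analytically conjugate to translation by }\omega(u).\tag{4}$$
The large exponent will be needed in §6.

Let $\langle u\rangle$ be the smallest rational subspace whose real span contains $u$. The Lefschetz $(1,1)$ theorem gives
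$$\rho(X_s)=22-\dim\langle u\rangle-\dim\langle v\rangle.\tag{5}$$
The set $\omega^{-1}(K)\times U_-$ has positive measure, and almost all its points have $\rho=2$. By Theorem A these points are Cayley pairs.

The classes $D_0,D_1$ are Galois invariant and $X_s(\mathbb R)\neq\emptyset$, so they come from real line bundles. By Remark 3.1 the tensor can be taken real, and by (4) it is quasi-periodic. This proves the assertion for $\rho=2$.

### 5.3 The other Picard numbers

Choose one of these points $(u',v')$ with $\rho=2$, and shrink $U_\pm$ around it. Very ampleness of $D_0$ is an open condition. By Theorem A we may therefore assume that every $(X_s,f_s)$ is a Cayley pair. As above, its tensor can be taken real.

Let $3\le m_+\le10$ and $1\le m_-\le10$. Choose a real $m_+$-dimensional subspace of $T_{+,\mathbb R}$ that contains $u'$ and on which the $c_j$ are independent. Approximate it by a rational subspace $P_+$.

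The $c_j$ remain independent on $P_+$. Also, $P_{+,\mathbb R}$ contains a vector near $u'$ at which the $c_j$ take the same values as at $u'$. Normalizing this vector gives
$$u_*\in U_+\cap P_{+,\mathbb R},\qquad \omega(u_*)\in K .$$
Choose also a rational $m_-$-dimensional subspace $P_-\subset T_-$ whose real span contains a point $v_*\in U_-$.

The map $\omega$ is a submersion on $U_+\cap P_{+,\mathbb R}$, so the preimage of $K$ has positive measure there. Hence it contains a point $u$ with $\langle u\rangle=P_+$. Choose $v\in U_-$ with $\langle v\rangle=P_-$.

By (4) and (5), this gives a quasi-periodic tensor with $\rho=22-m_+-m_-$. All values from 2 to 18 occur. ∎

## 6. Proof of Theorem B(2)

A projective K3 surface has *complex multiplication* if its rational transcendental space is one-dimensional over a CM field of Hodge endomorphisms. Such a surface is defined over a number field, by Piatetski-Shapiro and Shafarevich [PS].

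Density of these surfaces is not enough for us, because the Diophantine set in (4) is nowhere dense. We instead approximate $(u_*,v_*)$ by CM periods of controlled height. Closeness handles the small frequencies $k$, and Liouville's inequality handles the large ones.

Keep the notation of §5.3, with $m_+=m_-=m$ and $3\le m\le10$. Both $P_\pm$ have signature $(1,m-1)$. Fix bases of $P_\pm$ consisting of integral classes, with Gram matrices $G_\pm$. For a linear map $B:P_+\to P_-$, let $B^\dagger=G_+^{-1}B^{\mathsf T}G_-$ be its adjoint.

### Step 1: approximating matrices

Take real orthonormal bases of $P_{+,\mathbb R}$ and $P_{-,\mathbb R}$ beginning with $u_*$ and $v_*$. Let $B_*$ be the real map with matrix $\operatorname{diag}(1,2,\dots,m)$ in these bases. Then $B_*^\dagger B_*$ has distinct positive eigenvalues. The smallest has eigenvector $u_*$, and $B_*u_*=v_*$.

Choose an odd prime $\ell$ modulo which both $\det G_\pm$ are nonzero squares. Nondegenerate quadratic forms over $\mathbb F_\ell$ are classified by dimension and discriminant. So both forms reduce to a form isometric to $(\mathbb F_{\ell^m},\operatorname{Tr}(\xi xy))$, for a suitable $\xi$.

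Under these isometries, let $\bar B$ be multiplication by a generator $\zeta$ of $\mathbb F_{\ell^m}^\times$. Then $\bar B^\dagger\bar B$ is multiplication by $\zeta^2$. This element lies in no proper subfield, so its characteristic polynomial is irreducible.

In the integral bases, choose integer matrices
$$B_n=nB_*+O(1),\qquad B_n\equiv\bar B\pmod\ell .$$
The characteristic polynomial of $S_n=B_n^\dagger B_n$ is irreducible over $\mathbb Q$. For large $n$, its roots are positive and of size $O(n^2)$. Let $d_n$ be the smallest root.

Simple eigenvectors depend analytically on the matrix. So there is an eigenvector $u_n$ for $d_n$, with $u_n^2=1$, such that
$$u_n=u_*+O(1/n),\qquad v_n:=B_nu_n/\sqrt{d_n}=v_*+O(1/n).$$
We have $v_n^2=1$, so $(u_n,v_n)\in U_+\times U_-$ for large $n$. Let $X_n$ be the corresponding surface.

The subspace $\langle u_n\rangle$ is $S_n$-invariant, so it equals $P_+$ by irreducibility. Then $\langle v_n\rangle=P_-$. Thus $X_n$ has transcendental space $P_+\oplus P_-$ and Picard number $22-2m$.

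### Step 2: complex multiplication

Let $J$ act as $B_n$ on $P_+$ and as $-B_n^\dagger$ on $P_-$. It is rational and skew-adjoint, and
$$J(u_n+iv_n)=-i\sqrt{d_n}\,(u_n+iv_n).$$
So $J$ is a Hodge endomorphism of $P_+\oplus P_-$. Since $d_n$ is totally positive of degree $m$, the algebra $\mathbb Q[J]\cong\mathbb Q(\sqrt{-d_n})$ is a CM field of degree $2m$. Hence $X_n$ has complex multiplication.

### Step 3: a uniform Diophantine bound

We show that $\omega(u_n)\in\mathrm{DC}(\gamma,1000)$ for large $n$. All constants below are independent of $n$ and $k$.

Suppose first that $0<|k|\le n^{1/5}$. Since $\omega(u_*)\in\mathrm{DC}(2\gamma,3)$, for large $n$ we have
$$\operatorname{dist}(k\cdot\omega(u_n),\mathbb Z)\ge2\gamma|k|^{-3}-C|k|/n\ge\gamma|k|^{-3}.$$

Now suppose that $|k|>n^{1/5}$. Put $e=\det G_+$. Then $eS_n$ is an integer matrix with entries $O(n^2)$. Let $w$ be a nonzero column of the adjugate of $eS_n-ed_nI$. It is proportional to $u_n$. Its entries are algebraic integers in $\mathbb Q(d_n)$, and all their conjugates are $O(n^{2(m-1)})=O(n^{18})$.

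Let $k_0$ be the integer nearest to $k\cdot\omega(u_n)$, and put
$$\beta=(k_1c_1+k_2c_2-k_0c_0)(w).$$
This is an algebraic integer of degree at most 10, whose conjugates are $O(|k|n^{18})$. It is nonzero, because the $c_j$ are independent on $P_+=\langle w\rangle$. Its norm is therefore at least 1 in absolute value, which gives $|\beta|\ge c\,(|k|n^{18})^{-9}$.

Dividing by $|c_0(w)|=O(n^{18})$, and using $n<|k|^5$, we obtain
$$\operatorname{dist}(k\cdot\omega(u_n),\mathbb Z)\ge c'|k|^{-9}n^{-180}\ge c'|k|^{-909}\ge\gamma|k|^{-1000}$$
for large $n$. By (4), the real tensor of $X_n$ is quasi-periodic.

### Step 4: descent

By [PS], $X_n$ has a model over $\overline{\mathbb Q}$. Its real structure is an isomorphism with the conjugate surface. This isomorphism is defined over $\overline{\mathbb Q}$, because the scheme of isomorphisms between two K3 surfaces is zero-dimensional. So the real surface $X_n$ descends to $R=\overline{\mathbb Q}\cap\mathbb R$.

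It has an $R$-point, since it has a real point and $R$ is real closed. The Galois invariant classes $D_0,D_1$ therefore come from line bundles over $R$. By Remark 3.1, the tensor can be taken with entries in $R$.

As $m$ runs from 3 to 10, the Picard number $22-2m$ takes every even value from 2 to 16. ∎
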